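\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{oprob}{Open Problem}

\newcommand{\sym}{\delta^{\mathsf{sym}}}

\begin{document}
\title[Cyclical monotonicity without optimality]{A short construction of cyclically monotone non-optimal $N$-marginal transport plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrache proved that in optimal transport with $N\ge 3$ marginals on a countable space, a $c$-cyclically monotone plan of finite cost can fail to be optimal. We give a simpler proof of this theorem, using the cost $1+|x+y+z|$ on $\mathbb Z^3$. Monotonicity reduces to the inequality $|t|\ge t$. Non-optimality comes from two couplings due to Puccetti, Rigo, Wang and Wang, which have the same marginals although their coordinates add up to $1$ and to $0$ respectively. Since the cost is finite everywhere, the same proof answers Petrache's question on real-valued costs. We also show that the tails of the marginals in this example are as light as possible.
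\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, notation and setting}

Let $X_1,\ldots,X_N$ be Polish spaces carrying probability measures $\mu_1,\ldots,\mu_N$, and let $c$ be a Borel function from $\vec X:=X_1\times\cdots\times X_N$ to $[0,+\infty]$. We write $\Pi(\mu_1,\ldots,\mu_N)$ for the set of \emph{transport plans}, that is, of probability measures on $\vec X$ whose $k$-th marginal is $\mu_k$ for each $k$. A plan is \emph{optimal} if it minimizes
\[
 \langle c,\gamma\rangle:=\int_{\vec X}c\,d\gamma\qquad\mbox{over}\quad\gamma\in\Pi(\mu_1,\ldots,\mu_N).
\]
When all the $X_k$ coincide, a cost or a plan is \emph{symmetric} if it is invariant under permutations of the coordinates.

\medskip

Cyclical monotonicity tests optimality on finitely many points at a time. A \emph{rearrangement} of points $\vec x_j=(x_j^1,\ldots,x_j^N)$, $1\le j\le\ell$, is a family
\[
 \vec y_j=\big(x^1_{\sigma_1(j)},\ldots,x^N_{\sigma_N(j)}\big),\qquad 1\le j\le \ell,
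\]
where $\sigma_1,\ldots,\sigma_N$ are permutations of $\{1,\ldots,\ell\}$. A set $A\subset\vec X$ is \emph{$c$-cyclically monotone} if
\begin{equation}\label{cycmon}
 \sum_{j=1}^\ell c(\vec x_j)\le\sum_{j=1}^\ell c(\vec y_j)
\end{equation}
for all $\ell\geq 1$, all $\vec x_1,\ldots,\vec x_\ell\in A$ and all their rearrangements. A plan is $c$-cyclically monotone if it is concentrated on such a set.

\medskip

For $N=2$, a $c$-cyclically monotone plan of finite cost is optimal whenever the marginals are purely atomic \cite{pratelli}, and also whenever $c$ is finite everywhere \cite{bgms}. For general $N$, Griessler \cite{griessler} reached the same conclusion for continuous costs bounded by a sum of integrable functions of one variable. Petrache \cite[Proposition~2.1]{petrache} then showed that the result on atomic marginals fails for $N=3$; his example is also presented in the survey \cite{survey}. His cost equals $+\infty$ outside a sparse subset of $\mathbb N^3$, and on that subset it is given by an auxiliary function subject to a series inequality. To prove monotonicity, he restates \eqref{cycmon} in terms of finitely supported measures, reduces to symmetric ones, parametrizes all competitors of finite cost, and solves their marginal equations by a recursion. He asks in \cite[Section~2.2]{petrache} whether a counterexample can have a real-valued cost.

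\medskip

The proof given here needs none of these steps. Our cost depends only on the sum of the coordinates. A rearrangement does not change the total of these sums, so \eqref{cycmon} can be checked in one line, without describing the competitors. On the other hand, Simons \cite{simons} observed that the expectation of a sum of three non-integrable random variables, unlike that of a sum of two, is not determined by their individual laws. We use an explicit instance of this phenomenon: the two plans below are those of Puccetti, Rigo, Wang and Wang \cite[Example~2.6]{prww}, symmetrized as in \cite[Proposition~2.1]{prww}. The one-line check is the standard argument that $c$-splitting sets are $c$-cyclically monotone (see \cite{kimpass}). Our contribution, which to our knowledge is new, is to observe that these two ingredients give Petrache's theorem and answer his question at once. Both are verified in full, so the proof of Proposition~\ref{prop:main} relies on no cited result.

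\section{The counterexample}

The theorem of \cite{petrache} asserts the existence, for $X=\mathbb N$ and $N=3$, of a cost $c:X^N\to(0,+\infty]$, a probability measure $\mu$ on $X$ and a plan $\gamma\in\Pi(\mu,\ldots,\mu)$ such that
\begin{equation}\label{goal}
 \left\{\begin{array}{l}
 \gamma\mbox{ is symmetric and }\langle c,\gamma\rangle<+\infty,\\
 \mbox{the support of }\gamma\mbox{ is $c$-cyclically monotone},\\
 \langle c,\bar\gamma\rangle<\langle c,\gamma\rangle\mbox{ for some }\bar\gamma\in\Pi(\mu,\ldots,\mu).
 \end{array}\right.
\end{equation}
These conditions do not depend on the names of the points of $X$. We may therefore replace $\mathbb N$ by $\mathbb Z$, through any bijection.

\subsection{A construction with $c$ finite everywhere}

\begin{prop}\label{prop:main}
For $N=3$ and $X=\mathbb Z$ (hence also for $X=\mathbb N$), conditions \eqref{goal} can be met with a symmetric and everywhere finite cost, namely $c(x,y,z)=1+|x+y+z|$.
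\end{prop}

\begin{rmk}\hfill
\begin{itemize}
\item \textit{(More marginals)} For $N>3$, append $N-3$ zeros to each triple in the proof before symmetrizing, and let $s$ be the sum of all $N$ coordinates. The common marginal becomes $\frac3N\mu+(1-\frac3N)\delta_0$, and nothing else changes.
\item \textit{(Regular costs on $\mathbb R^3$)} The proof holds word for word with $X=\mathbb R$, where $c$ is convex and Lipschitz. It also applies to the polynomial cost $1+(x+y+z)^2$: in the last step, use the inequality $1+s^2\ge 2s$, which is an equality on $\{s=1\}$.
\end{itemize}
\end{rmk}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Put $s(x,y,z):=x+y+z$, so that $c=1+|s|$.

\medskip

\noindent\textbf{Two plans with equal marginals.} Let $\sym(x,y,z)$ be the average of the Dirac masses at the six permutations of $(x,y,z)$. Each of its marginals is $\frac13(\delta_x+\delta_y+\delta_z)$. Consider the symmetric probability measures
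\[
 \gamma:=\sum_{k=1}^\infty 2^{-k}\,\sym\big(1,\,2^k,\,-2^k\big),
 \qquad
 \bar\gamma:=\sum_{k=1}^\infty 2^{-k}\,\sym\big(2^{k-1},\,2^{k-1},\,-2^k\big).
\]
Their marginals are, respectively,
\[
 \mu:=\frac13\Big(\delta_1+\sum_{k=1}^\infty 2^{-k}\delta_{2^k}+\sum_{k=1}^\infty 2^{-k}\delta_{-2^k}\Big)
 \quad\mbox{and}\quad
 \frac13\Big(\sum_{k=1}^\infty 2^{-(k-1)}\delta_{2^{k-1}}+\sum_{k=1}^\infty 2^{-k}\delta_{-2^k}\Big),
\]
and these agree by a shift of the index.

\medskip

\noindent\textbf{Failure of optimality.} We have $s=1$ on the support of $\gamma$ and $s=0$ on that of $\bar\gamma$. Hence $\langle c,\gamma\rangle=2$ and $\langle c,\bar\gamma\rangle=1$.

\medskip

\noindent\textbf{Cyclical monotonicity.} Let $(\vec y_j)$ be a rearrangement of points $\vec x_1,\ldots,\vec x_\ell$ of the set $\{s\ge0\}$, which contains the support of $\gamma$. The two families consist of the same $3\ell$ numbers, so
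\[
 \sum_{j=1}^\ell c(\vec x_j)=\ell+\sum_{j=1}^\ell s(\vec x_j)=\ell+\sum_{j=1}^\ell s(\vec y_j)\le\sum_{j=1}^\ell c(\vec y_j).\qedhere
\]
\end{proof}

\subsection{About the relation with Petrache's plans}

The same mechanism can be found in the original example. In our notation, the two plans of \cite{petrache} are
\[
 \eta=3\sum_{k=1}^\infty4^{-k}\,\sym(2k-1,2k-1,2k),\qquad
 \bar\eta=\frac12\,\sym(1,1,1)+\frac32\sum_{k=1}^\infty4^{-k}\,\sym(2k,2k,2k+1),
\]
with common marginal $\sum_{n\ge1}2^{-n}\delta_n$. For the cost used there, $\eta$ is cyclically monotone and $\bar\eta$ is cheaper. Now move each point $n\in\mathbb N$ to $(-2)^{n-1}\in\mathbb Z$. Every triple $(n,n,n+1)$ then has sum $0$, while $(1,1,1)$ has sum $3$. Thus both plans are carried by $\{s\ge 0\}$, and both are cyclically monotone for $c=1+|s|$. Their costs are $1$ and $5/2$. So Petrache's plans, with their roles exchanged, also give a counterexample with finite $c$.

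\section{Cyclical monotonicity and tails of the marginals}

This section is a complement, and is not needed for Proposition~\ref{prop:main}. Our cost satisfies $c(x,y,z)\le f(x)+f(y)+f(z)$ with $f(x)=1+|x|$. Since $\mu(\{|x|\ge2^m\})=\frac43\,2^{-m}$ for integers $m\ge1$, we have
\begin{equation}\label{bigO}
 \mu(\{f>t\})=O(1/t)\qquad\mbox{as }t\to\infty.
\end{equation}
Hence the $L^1$ assumption in Griessler's theorem cannot be relaxed to weak $L^1$. We now show that no counterexample with continuous cost survives if $O$ is replaced by $o$ in \eqref{bigO}. The same tail condition is used in \cite[Proposition~2.4]{prww} to exclude couplings with equal marginals and different constant sums.

\begin{prop}\label{prop:tails}
Let $c:\vec X\to[0,+\infty)$ be continuous. Suppose that $c(\vec x)\le\sum_kf_k(x^k)$ for all $\vec x$, where the functions $f_k:X_k\to[0,+\infty)$ are Borel and $\mu_k(\{f_k>t\})=o(1/t)$ as $t\to\infty$. Then every $c$-cyclically monotone plan $\gamma\in\Pi(\mu_1,\ldots,\mu_N)$ is optimal.
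\end{prop}

\begin{proof}
Let $\gamma$ be concentrated on the $c$-cyclically monotone set $A$, and fix $\vec z\in A$. By \cite[Lemmas~2.4 and~2.5]{griessler}, which only require $c$ to be continuous with values in $[0,+\infty)$, there are Borel functions $\varphi_k:X_k\to[-\infty,+\infty)$ such that
\[
 \Phi(\vec x):=\sum_k\varphi_k(x^k)\le c(\vec x)\quad\mbox{on }\vec X,\mbox{ with equality on }A,
\]
and $\varphi_k(x)\le c(z^1,\ldots,z^{k-1},x,z^{k+1},\ldots,z^N)$ for all $x\in X_k$. After adding a constant to each $f_k$, which preserves the hypotheses, we have $\varphi_k\le f_k$.

\medskip

For $t>0$ let $G_t:=\{\vec x:\ f_k(x^k)\le t\mbox{ for all }k\}$. Every plan gives its complement mass at most $\varepsilon(t):=\sum_k\mu_k(\{f_k>t\})=o(1/t)$. Define
\[
 \Phi_t(\vec x):=\sum_k\max\big\{-Nt,\ \min\{\varphi_k(x^k),t\}\big\},\qquad\mbox{so that}\quad|\Phi_t|\le N^2t.
\]
On $G_t$ we have $\Phi\le\Phi_t\le c$. Indeed, no term is truncated from above there. If some term is truncated from below, then $\Phi_t\le-Nt+(N-1)t<0\le c$, and otherwise $\Phi_t=\Phi\le c$.

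\medskip

As a sum of bounded functions of one variable, $\Phi_t$ has the same integral for all plans. Therefore, for any $\gamma'\in\Pi(\mu_1,\ldots,\mu_N)$,
\[
 \int_{G_t}c\,d\gamma\le\langle\Phi_t,\gamma\rangle+N^2t\,\varepsilon(t)
 =\langle\Phi_t,\gamma'\rangle+N^2t\,\varepsilon(t)
 \le\langle c,\gamma'\rangle+2N^2t\,\varepsilon(t).
\]
The sets $G_t$ increase to $\vec X$ as $t\to\infty$, and monotone convergence gives $\langle c,\gamma\rangle\le\langle c,\gamma'\rangle$.
\end{proof}

For a particular cost, the structure of $c$ may make tail conditions unnecessary. We do not know the answer in the following basic case.

\begin{oprob}
Let $N\ge3$, $d\ge2$ and $c(\vec x)=\sum_{i<k}|x^i-x^k|^2$ on $(\mathbb R^d)^N$. Is every $c$-cyclically monotone plan of finite cost optimal, whatever the tails of its marginals?
\end{oprob}

\end{document}
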